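\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\HT}[2]{\mathbf{HT}^{#1}_{#2}}

\title{The Stability Barrier of Hermite-Type Discretizations\\ with Any Number of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a family of semi-discretizations of the advection equation with $d$ unknowns per cell. The unknowns may be nodal derivatives, cell moments, or a mixture of both, and a polynomial of the highest possible degree is reconstructed from $l$ upwind and $r$ downwind cells. The family contains Hermite, active flux, discontinuous Galerkin, and $P_NP_M$ schemes. Its stable members were known for $d=1$ (Iserles, 1982) and $d=2$ (Zeng, 2026). We settle all remaining cases: for $d\ge3$, a scheme is stable if $l=r+1$ and exponentially unstable otherwise. The proof trades moments for collocation conditions at multiple nodes and writes the characteristic polynomial as a weighted sum of shifted nodal polynomials.
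\end{abstract}

\section{Introduction}

The order of a spatial discretization of a hyperbolic equation can be raised in two ways. Finite difference and finite volume methods widen the stencil, whereas discontinuous Galerkin (dG) and Hermite methods store more unknowns in each cell. Many schemes do both, for example Hermite WENO schemes~\cite{QS04}, $P_NP_M$ schemes~\cite{DBTM08}, and active flux and hybrid-variable methods~\cite{AB23,Zen19}. In their basic linear form, they reconstruct a polynomial from the data on the stencil. The stability of this linear scheme for the advection equation depends on how far the stencil leans in the upwind direction. The resulting restriction is called the stability barrier.

Here we determine the barrier for an arbitrary number $d$ of unknowns per cell. Of these unknowns, $k$ are cell moments and $d-k$ are nodal derivatives. The reconstruction uses all data from $l$ upwind and $r$ downwind cells and their end points. We prove that for $d\ge3$ and every $k$ the scheme is stable if and only if $l=r+1$. The stability result also covers stencils whose outer nodes contribute only their lower derivatives.

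The case $d=1$ is classical. Following the work of Strang~\cite{Str62} on explicit schemes of maximal accuracy, Iserles~\cite{Ise82} proved with order stars that the semi-discrete scheme is stable exactly for $r\le l\le r+2$, see also~\cite{IS83}. Despr\'es~\cite{Des09} gave an elementary treatment based on an integral form of the error. Methods that reconstruct from a single cell, such as dG and the Hermite methods of~\cite{GHL06}, are stable for all $d$ by energy arguments. For $d=2$ and wide stencils, Zeng~\cite{Zen25} conjectured the barrier, explained why the earlier techniques do not seem to apply, and left methods with more moments as an open problem. He recently proved the conjecture for $d=2$ in~\cite{Zen26}, which is the work closest to ours. In our notation it shows that $l=r+1$ is stable, that $l=r$ is neutrally stable, and that no other pair is stable. It also classifies stencils that end with a cell instead of a node. For $d\ge3$ and stencils of several cells, we are aware only of computations for individual schemes.

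Our starting point is an idea of Becher and Matthies~\cite{BM21} for time discretizations. They combine moment conditions with Hermite conditions at the ends of an interval and identify the resulting methods with collocation at multiple nodes. They also show that differentiating the discrete solution exchanges Hermite conditions for moment conditions, and that methods related in this way have the same stability function. We apply this exchange in space. It removes the parameter $k$ and turns the characteristic polynomial into a divided difference with multiple nodes.

These nodes split into $d$ sets of simple nodes. As a consequence, the characteristic polynomial is a sum of shifted nodal polynomials whose weights come from a convolution of $d$ log-concave functions. We locate the zeros of the generating polynomial of the weights by a monotonicity argument and transfer the information to the eigenvalues by Descartes' rule of signs. The monotonicity argument is modeled on the theory of exponential Euler splines~\cite{Sch73}, see also~\cite{KS14}. Relations between the zeros of a polynomial and those of its generating function are familiar in combinatorics~\cite{Bre89}. For one of the instability results we count zeros by a device that goes back to~\cite[Part~III]{PS} and is known as Petrov's trick~\cite{Pet86}.

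Section~\ref{sec:form} introduces the methods and eliminates the parameter $k$. The characteristic polynomial is computed in Section~\ref{sec:char}. We prove stability in Section~\ref{sec:stab} and instability in Section~\ref{sec:instab}, where the classification is stated as Theorem~\ref{th:main}. Two examples follow in Section~\ref{sec:ex}.

\section{Notation and formulation of the methods}
\label{sec:form}

We consider the advection equation
\[
u_t+u_x=0,\qquad x\in\RR,\ t>0,
\]
so that the left is the upwind side. The mesh is uniform. After scaling $x$ and $t$ by the mesh size, the nodes are the integers and the cells are $I_j:=(j,j+1)$. We write $\PP_n$ for the polynomials of degree at most $n$, with $\PP_{-1}:=\{0\}$. For a polynomial $P$, the polynomial with conjugated coefficients is denoted by $P^*$. Throughout the paper, $d\ge2$.

\subsection{Formulation with nodal derivatives}

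A \emph{stencil} consists of $d$ sets
\[
S_b=\{-l_b,\dots,r_b\}\subset\ZZ,\qquad l_b,r_b\ge0,\qquad N_b:=l_b+r_b\ge1,\qquad b=1,\dots,d.
\]
Let $m_a$ be the number of sets that contain $a$. Then $m_0=d$. We put
\[
M:=\sum_a m_a,\qquad \omega(\zeta):=\prod_a(\zeta-a)^{m_a}=\prod_{b=1}^d\prod_{a\in S_b}(\zeta-a).
\]
The stencil is \emph{complete} if all sets are equal to $\{-l,\dots,r\}$. In this case $N:=l+r$ and $M=d(N+1)$. The stencil is \emph{balanced} if $l_b=r_b+1$ for all $b$, that is, if it is symmetric about the upwind cell.

The unknowns $U_{j,\nu}(t)$, $0\le\nu<d$, approximate $\partial_x^\nu u(j,t)$. Let $H_j\in\PP_{M-1}$ be the Hermite interpolant with
\[
H_j^{(\nu)}(j+a)=U_{j+a,\nu},\qquad 0\le\nu<m_a .
\]
The method collocates the equation and its first $d-1$ derivatives at the node $j$:
\begin{equation}\label{eq:herm}
\frac{\d}{\d t}U_{j,\nu}=-H_j^{(\nu+1)}(j),\qquad \nu=0,\dots,d-1 .
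\end{equation}

\subsection{Formulation with moments}

Let the stencil be complete and let $0\le k\le d$. We now take as unknowns the derivatives $u^{(\nu)}(j)$, $0\le\nu<d-k$, and the moments $\int_{I_j}u\varphi\,\d x$, $\varphi\in\PP_{k-1}$. Let $p_j\in\PP_{M-k-1}$ have the given derivatives at the nodes $j-l,\dots,j+r$ and the given moments on the $N$ cells between them. The method $\HT{d}{k}(l,r)$ reads
\begin{subequations}\label{eq:mom}
\begin{align}
\frac{\d}{\d t}u^{(\nu)}(j)&=-p_j^{(\nu+1)}(j), &&0\le\nu<d-k,\label{eq:momA}\\
\frac{\d}{\d t}\int_{I_j}u\varphi\,\d x&=\int_{I_j}u\varphi'\,\d x-p_{j+1}(j+1)\varphi(j+1)+p_j(j)\varphi(j), &&\varphi\in\PP_{k-1}.\label{eq:momB}
\end{align}
\end{subequations}

\begin{remark}\label{rem:known}
For $k=0$ we recover~\eqref{eq:herm}. The methods $\HT{2}{1}(l,r)$ are hybrid-variable methods~\cite{Zen19}, and $\HT{d}{d-1}(1,0)$ is the active flux method with additional moments from~\cite{AB23}. The method $\HT{d}{d}(1,0)$ is upwind dG of degree $d-1$. More generally, $\HT{d}{d}(r+1,r)$ is the semi-discrete upwind $P_NP_M$ scheme that reconstructs from all $d$ moments on $2r+1$ centered cells.
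\end{remark}

For data of the form $z^jv$ with $|z|=1$, each method reduces to a system $v'=-A_k(z)v$. The $d\times d$ matrix $A_k(z)$ is a Laurent polynomial in $z$, and $A_0(z)$ refers to~\eqref{eq:herm}. We call a method \emph{stable} if $\exp(-tA_k(z))$ is bounded uniformly for $t\ge0$ and $|z|=1$. By Parseval's identity, this is $\ell^2$-stability with a constant independent of time and mesh size. A method is \emph{exponentially unstable} if some $A_k(z)$, $|z|=1$, has an eigenvalue with negative real part. On a mesh of size $h$ there are then solutions that grow like $e^{Ct/h}$ with $C>0$.

The next statement is the spatial counterpart of the result on derivatives of solutions in~\cite{BM21}.

\begin{proposition}[Exchange of Hermite and moment conditions]\label{prop:exch}
The reconstruction $p_j$ is uniquely defined, and the characteristic polynomial of $A_k(z)$ does not depend on $k$.
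\end{proposition}

\begin{proof}
For smooth $V$ and $\varphi\in\PP_{k-1}$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_{I_j}V^{(k)}\varphi\,\d x=\sum_{\nu=0}^{k-1}(-1)^\nu\Big[V^{(k-1-\nu)}\varphi^{(\nu)}\Big]_j^{j+1}.
\end{equation}
There are $M-k$ conditions on $p_j$. Suppose that all data vanish, and let $V\in\PP_{M-1}$ be the $k$-fold primitive of $p_j$ based at $j-l$. We use~\eqref{eq:parts} with $\varphi=1,x,\dots,x^{k-1}$, one cell after the other. This shows that $V$ has a zero of order $d$ at every node of the stencil. Hence $V=0$, and $p_j$ is uniquely defined.

Given Hermite data $U$, choose a smooth $V$ with $V^{(\nu)}(j)=U_{j,\nu}$ and let $TU$ be the unknowns of $\HT{d}{k}(l,r)$ for the function $V^{(k)}$. By~\eqref{eq:parts}, $TU$ does not depend on the choice of $V$. In particular, the reconstruction from $TU$ is $p_j=H_j^{(k)}$.

Let $U$ solve~\eqref{eq:herm}. Then $TU$ satisfies~\eqref{eq:momA}. Differentiating~\eqref{eq:parts} in time replaces $U_{j,k-1-\nu}$ by $-H_j^{(k-\nu)}(j)$. This equals $-p_j(j)$ for $\nu=0$ and $-U_{j,k-\nu}$ for $\nu\ge1$. A comparison with~\eqref{eq:parts} for $\varphi'$ gives~\eqref{eq:momB}. Thus the symbol of $T$ satisfies $A_k(z)T(z)=T(z)A_0(z)$.

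Finally, let $z\ne1$ and $T(z)v=0$. Then $v_\nu=0$ for $\nu\ge k$. Testing with $\varphi=1,x,\dots,x^{k-1}$ gives successively $(z-1)v_{k-1}=0,\dots,(z-1)v_0=0$. Hence $A_k(z)$ and $A_0(z)$ are similar for $z\neq1$. The case $z=1$ follows by continuity.
\end{proof}

\section{Connection to divided differences with multiple nodes}
\label{sec:char}

By Proposition~\ref{prop:exch}, it suffices to study the eigenvalues of $A_0(z)$. We derive two representations of its characteristic polynomial.

\begin{proposition}[Characteristic polynomial]\label{prop:char}
Let $\kappa:=\big(d!\prod_{a\ne0}(-a)^{m_a}\big)^{-1}$. Then
\begin{equation}\label{eq:Phi}
\kappa\det\big(\lambda-A_0(z)\big)=\Phi(z,\lambda):=\sum_a z^a\Res_{\zeta=a}\frac{e^{(\zeta-a)\lambda}}{\zeta\,\omega(\zeta)} .
\end{equation}
\end{proposition}

\begin{proof}
The matrix $A_0(z)$ maps $(v_0,\dots,v_{d-1})$ to $(v_1,\dots,v_{d-1},H^{(d)}(0))$, where $H$ interpolates the data $z^av_\nu$. It is a companion matrix. Its characteristic polynomial is therefore $\lambda^d-H^{(d)}(0)$, with $H$ taken for $v_\nu=\lambda^\nu$. For this $H$, the function $z^ae^{(\zeta-a)\lambda}-H(\zeta)$ has a zero of order at least $m_a$ at $a$. The residues of $H/(\zeta\omega)$ add up to zero since $\deg H\le M-1$. If we subtract them in~\eqref{eq:Phi}, only the residue at $0$ remains, and it equals $\kappa\big(\lambda^d-H^{(d)}(0)\big)$.
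\end{proof}

The function $F(x):=\Phi(e^x,x)$ is the divided difference of $\zeta\mapsto e^{\zeta x}$ at the $M+1$ zeros of $\zeta\omega(\zeta)$. Consequently,
\begin{equation}\label{eq:order}
F(x)=\frac{x^M}{M!}+O(x^{M+1}).
\end{equation}
For a complete stencil, the coefficient of $\lambda^{d-1}$ in~\eqref{eq:Phi} gives the mean of the eigenvalues,
\begin{equation}\label{eq:trace}
\mu(z):=\frac1d\operatorname{tr}A_0(z)=-d\sum_{a\ne0}\frac1a-\binom Nl^{-d}\sum_{a\ne0}\frac{(-1)^{ad}}{a}\binom N{l+a}^{d}z^a ,
\end{equation}
where $a$ runs from $-l$ to $r$.

From now on we assume that all sets $S_b$ have the same center $c:=(r_b-l_b)/2$. This holds for complete stencils and, with $c=-1/2$, for balanced ones. We define
\[
\gamma_b(s):=\begin{cases}\sin^{N_b}(\pi s),&0\le s\le1,\\0,&\text{otherwise},\end{cases}
\qquad G:=\gamma_1*\dots*\gamma_d .
\]
Convolution preserves log-concavity~\cite{Pre73}. Hence $G$ is log-concave, positive exactly on $(0,d)$, and symmetric about $d/2$. In particular, it is nondecreasing up to $d/2$ and nonincreasing afterwards.

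For $\theta\in\RR$ we put
\[
P_\theta(y):=K^{-1}\Phi\big(e^{2\pi\ii\theta},2\pi\ii(\theta+y)\big),\qquad K:=(2\pi\ii)^d\prod_{b=1}^d\frac{(2\ii)^{N_b}}{N_b!}.
\]
This polynomial has degree $d$, its leading coefficient is independent of $\theta$, and $P_{\theta+1}(y)=P_\theta(y+1)$. Its zeros $y_1,\dots,y_d$ correspond to the eigenvalues $\lambda_\nu=2\pi\ii(\theta+y_\nu)$ of $A_0(e^{2\pi\ii\theta})$. Thus
\begin{equation}\label{eq:dict}
\Re\lambda_\nu=-2\pi\Im y_\nu .
\end{equation}

\begin{proposition}[Expansion in nodal polynomials]\label{prop:conv}
For $0\le\theta<1$ we have
\begin{equation}\label{eq:P}
P_\theta(y)=\sum_{n=0}^d g_{\theta,n}\binom{y-n+d}{d},\qquad
g_{\theta,n}:=\int_{\theta+n-1}^{\theta+n}e^{2\pi\ii cs}G(s)\,\d s .
\end{equation}
With $R_\theta(q):=\sum_{n=0}^dg_{\theta,n}q^n$, the zeros of $P_\theta$ satisfy
\begin{equation}\label{eq:sum}
\Im\sum_{\nu=1}^d y_\nu=d\,\Im\frac{R_\theta'(1)}{R_\theta(1)} .
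\end{equation}
\end{proposition}

\begin{proof}
The function $F$ is the inverse Laplace transform of $1/(\zeta\omega(\zeta))$. The inverse transform of $1/\prod_{a\in S_b}(\zeta-a)$ is $e^{-l_bx}(e^x-1)^{N_b}/N_b!$. We apply the convolution theorem along the ray $x=2\pi\ii s$, $s\ge0$, and obtain
\[
F(2\pi\ii s)=K\,(1*f_1*\dots*f_d)(s),\qquad f_b(s):=e^{2\pi\ii cs}\sin^{N_b}(\pi s),
\]
where the convolutions are taken on $[0,\infty)$.

All $d+1$ factors have period $1$. Each of them is therefore the convolution of its first period with the sum of unit masses at $0,1,2,\dots$. The convolution of $d+1$ such sums has mass $\binom{m+d}{d}$ at $m\geq0$. The convolution of the first periods is
\[
s\mapsto\int_{s-1}^se^{2\pi\ii c\sigma}G(\sigma)\,\d\sigma,
\]
which vanishes outside $(0,d+1)$. Since $P_\theta(m)=K^{-1}F(2\pi\ii(\theta+m))$, this proves~\eqref{eq:P} for $y=0,1,2,\dots$ and hence for all $y$.

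A comparison of the two leading coefficients in~\eqref{eq:P} shows that $R_\theta(1)\ne0$ and
\[
\sum_\nu y_\nu=d\,\frac{R_\theta'(1)}{R_\theta(1)}-\frac{d(d+1)}2 .
\]
This gives~\eqref{eq:sum}.
\end{proof}

\section{Stability for balanced stencils}
\label{sec:stab}

In this section the stencil is balanced. We first locate the zeros of $R_\theta$ and then pass to those of $P_\theta$. With
\[
Z(s,v):=\sum_{n\in\ZZ}G(s+n)\,v^n,
\]
the definition of the weights and $c=-1/2$ give
\begin{equation}\label{eq:RZ}
R_\theta(q)=\int_{\theta-1}^{\theta}e^{-\pi\ii s}Z(s,-q)\,\d s .
\end{equation}

\begin{proposition}[Monotone argument]\label{prop:phase}
Let $\Im v<0$ and $\vartheta:=\arg(1/v)\in(0,\pi)$. Then $Z(\cdot,v)$ has no zeros. It has a continuous nondecreasing argument $\phi$ with $\phi(s+1)=\phi(s)+\vartheta$.
\end{proposition}

\begin{proof}
Let $Z_m$ be defined like $Z(\cdot,v)$, but with $\gamma_1*\dots*\gamma_m$ in place of $G$. We show by induction that $Z_m=|Z_m|e^{\ii\phi_m}$, where $Z_m\ne0$ almost everywhere, $\phi_m$ is nondecreasing, and $\phi_m(s+1)=\phi_m(s)+\vartheta$. For $m=1$ we can take $\phi_1(s)=\vartheta\lfloor s\rfloor$.

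For the induction step, write $\gamma:=\gamma_{m+1}$. This function is Lipschitz continuous on $\RR$, so that
\[
Z_{m+1}(s)=\int_0^1\gamma(\sigma)Z_m(s-\sigma)\,\d\sigma,\qquad
Z_{m+1}'(s)=\int_0^1\gamma'(\sigma)Z_m(s-\sigma)\,\d\sigma .
\]
The first integrand lies in a sector of opening $\vartheta<\pi$. Hence $Z_{m+1}(s)\ne0$ for all $s$, and it has a unique argument $\phi_{m+1}(s)\in[\phi_m(s-1),\phi_m(s)]$. This argument increases by $\vartheta$ over a unit step. It is continuous because it stays locally in an interval of length $2\vartheta<2\pi$. Moreover,
\begin{align*}
|Z_{m+1}(s)|^2\phi_{m+1}'(s)
&=\Im\big(Z_{m+1}'(s)\overline{Z_{m+1}(s)}\big)\\
&=\iint_{0<\sigma<\tau<1}\big(\gamma'(\sigma)\gamma(\tau)-\gamma(\sigma)\gamma'(\tau)\big)\Im\big(Z_m(s-\sigma)\overline{Z_m(s-\tau)}\big)\,\d\sigma\,\d\tau .
\end{align*}
The first factor is nonnegative since $\gamma'/\gamma$ decreases. The second one is nonnegative since $0\le\phi_m(s-\sigma)-\phi_m(s-\tau)\le\vartheta$. This completes the induction. As $d\ge2$, the function $Z=Z_d$ has the stated properties.
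\end{proof}

For $0\le\theta<1$ we set $n_\theta:=d$ if $\theta>0$, and $n_0:=d-1$.

\begin{proposition}[Zeros of the generating polynomial]\label{prop:R}
Let $0\le\theta<1$. All zeros of $R_\theta$ lie in $\Im q\le0$. For every real $\alpha$, the real polynomial $e^{\ii\alpha}R_\theta+e^{-\ii\alpha}R_\theta^*$ is not identically zero and has at least $n_\theta-1$ positive zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
We proceed in three steps.
\begin{enumerate}[(i)]
\item \underline{The upper half-plane:}\\
Let $\Im q>0$. By Proposition~\ref{prop:phase}, the integrand in~\eqref{eq:RZ} is nonzero and has the continuous argument $\psi(s)=\phi(s)-\pi s$. For $s<s'\le s+1$ we have $-\pi\le\psi(s')-\psi(s)\le\vartheta$. Hence $\psi$ maps $[\theta-1,\theta]$ onto an interval of length at most $\pi$. Let $\psi_0$ be its midpoint. After multiplication by $e^{-\ii\psi_0}$, the integrand has a nonnegative real part that does not vanish identically. Therefore $R_\theta(q)\ne0$.

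\item \underline{The negative axis:}\\
For $q<0$ we have $Z(s,-q)>0$. Thus $R_\theta(q)$ lies in the open half-plane of arguments in $(-\pi\theta,\pi-\pi\theta)$. The limits of its argument for $q\to-\infty$ and $q\to0^-$ are the arguments of the last and the first nonzero number among
\[
(-1)^ng_{\theta,n}=\int_{\theta-1}^\theta e^{-\pi\ii s}G(s+n)\,\d s,\qquad n=0,\dots,d .
\]
If $\theta>0$, the integrand for $n=d$ is supported in $s\le0$ and that for $n=0$ in $s\ge0$. The two arguments then lie in $(0,\pi-\pi\theta)$ and in $(-\pi\theta,0)$.

If $\theta=0$, then $g_{0,0}=0$. On $(-1,0)$, the function $G(s+d)$ is nonincreasing, the function $G(s+1)$ is nondecreasing, and neither is constant. The arguments for $n=d$ and $n=1$ therefore lie in $(\pi/2,\pi)$ and in $(0,\pi/2)$.

In both cases, $R_\theta$ has exactly $n_\theta$ nonzero zeros, and none of them is negative. Its argument decreases along $(-\infty,0)$ by an amount strictly between $0$ and $\pi$.

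\item \underline{The positive axis:}\\
Write $R_\theta=q^{d-n_\theta}B_1B_2$, where $B_1$ is real and has only positive zeros, and $B_2$ has its zeros in $\Im q<0$. Along the whole real line, $\arg B_2$ decreases by $\pi\deg B_2$. By (ii) we have $\deg B_2\ge1$, and the decrease along $(0,\infty)$ exceeds $\pi(\deg B_2-1)$. So $\Re(e^{\ii\alpha}B_2)$ does not vanish identically on the real line and has at least $\deg B_2-1$ positive zeros. Together with the zeros of $B_1$, this gives the claim.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Stability]\label{th:stab}
Let the stencil be balanced. Then all eigenvalues of $A_0(z)$, $|z|=1$, have positive real part, except for a simple eigenvalue $0$ at $z=1$. The method~\eqref{eq:herm} is stable, and so is $\HT{d}{k}(r+1,r)$ for all $0\le k\le d$ and $r\ge0$.
\end{theorem}

\begin{proof}
Fix $0\le\theta<1$. Since $P_0(0)=g_{0,0}=0$, we may define $Q:=P_\theta$ for $\theta>0$ and $Q(y):=P_0(y)/y$ for $\theta=0$. Then $\deg Q=n_\theta\ge1$. By~\eqref{eq:dict}, we have to show that all zeros of $Q$ lie in $\Im y<0$.
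\begin{enumerate}[(i)]
\item \underline{Sign changes at the integers:}\\
For real $\alpha$, let $p:=e^{\ii\alpha}P_\theta+e^{-\ii\alpha}P_\theta^*$ and $\rho:=e^{\ii\alpha}R_\theta+e^{-\ii\alpha}R_\theta^*$. Summing binomial series in~\eqref{eq:P}, we get
\[
\sum_{m\ge0}p(m)q^m=\frac{\rho(q)}{(1-q)^{d+1}}\quad(|q|<1),\qquad
\sum_{m\le-1}p(m)q^m=-\frac{\rho(q)}{(1-q)^{d+1}}\quad(|q|>1).
\]
Let $\ell\ge0$ be the multiplicity of $q=1$ as a zero of $\rho$. The order of the pole at $q=1$ shows that $\deg p=d-\ell$. By Proposition~\ref{prop:R}, $\rho$ has at least $n_\theta-1-\ell$ zeros in $(0,1)\cup(1,\infty)$.

Descartes' rule for power series~\cite[Part~V, Chap.~1]{PS} states that the number of positive zeros within the radius of convergence, counted with multiplicity, is at most the number of sign changes of the coefficients. We apply it to the first series in $q$ and to the second one in $1/q$. It follows that $p$ has at least $n_\theta-1-\ell$ distinct zeros of odd multiplicity in $(-\infty,-1)\cup(0,\infty)$.

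\item \underline{Real and simple zeros:}\\
The real polynomial $Q_\alpha:=e^{\ii\alpha}Q+e^{-\ii\alpha}Q^*$ is nonzero, has degree $n_\theta-\ell$, and has all the zeros found in (i). At most one further zero is left, counted with multiplicity. A non-real zero or a multiple zero would need two. Hence, for every $\alpha$, all zeros of $Q_\alpha$ are real and simple.

\item \underline{Location of the zeros of $Q$:}\\
Suppose that $Q(y_0)=0$ for a real $y_0$. Choosing $\alpha$ with $\Re(e^{\ii\alpha}Q'(y_0))=0$ makes $y_0$ a multiple zero of $Q_\alpha$. So $Q$ has no real zeros.

If $|Q(y)|=|Q^*(y)|$ at a non-real point $y$, then $Q_\alpha(y)=0$ for some $\alpha$, which is also impossible. Thus one of $|Q|$ and $|Q^*|$ is strictly larger than the other throughout $\Im y>0$. This means that all zeros of $Q$ lie in the same open half-plane.

The zeros $q_\nu$ of $R_\theta$ satisfy $\Im q_\nu\le0$. Therefore~\eqref{eq:sum} yields
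\[
\Im\sum_\nu y_\nu=d\sum_\nu\Im\frac1{1-q_\nu}\le0,
\]
and the half-plane is the lower one.

\item \underline{Boundedness:}\\
By Proposition~\ref{prop:exch}, the statement on the eigenvalues also holds for $A_k(z)$. Near $z=1$, the simple eigenvalue has a nonnegative real part and a continuous spectral projection. By compactness, the real parts of the other eigenvalues near $z=1$, and of all eigenvalues away from $z=1$, have a positive lower bound. Hence $\exp(-tA_k(z))$ is uniformly bounded.\qedhere
\end{enumerate}
\end{proof}

\section{Instability for the remaining complete stencils}
\label{sec:instab}

We now let the stencil be complete with $l\ne r+1$. There are four cases, depending on the sign and the parity of $l-r$.

\subsection{Stencils without upwind bias}

\begin{proposition}\label{prop:down}
If $l<r$, the method is exponentially unstable.
\end{proposition}

\begin{proof}
By~\eqref{eq:trace}, the mean of $\mu$ over the unit circle is $-d\sum_{a=l+1}^r1/a<0$. So $\Re\mu(z)<0$ for some $z$ with $|z|=1$.
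\end{proof}

The central stencil is the only case in which we need $d\ge3$.

\begin{proposition}\label{prop:central}
If $l=r$ and $d\ge3$, the method is exponentially unstable.
\end{proposition}

\begin{proof}
Assume that no eigenvalue has negative real part.
\begin{enumerate}[(i)]
\item \underline{All zeros of $P_0$ vanish:}\\
Since $c=0$, the polynomials $P_\theta$ are real by~\eqref{eq:P}. Their zeros lie in $\Im y\le0$ by assumption and are therefore real. We order them as $y_1(\theta)\le\dots\le y_d(\theta)$. These functions are continuous on $\RR$ and satisfy $y_\nu(\theta+1)=y_\nu(\theta)-1$. So each of them vanishes somewhere.

On the other hand, \eqref{eq:P} shows that $F(2\pi\ii s)/K>0$ for all $s>0$. Moreover, $F(-2\pi\ii s)=\overline{F(2\pi\ii s)}$. Thus $P_\theta(0)\ne0$ for $\theta\ne0$, and all $y_\nu$ vanish at $\theta=0$. We conclude that $P_0(y)=R_0(1)\,y^d/d!$. Evaluating~\eqref{eq:P} at $y=1$ gives
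\begin{equation}\label{eq:prob}
\int_0^1G(s)\,\d s=\frac1{d!}\int_0^dG(s)\,\d s .
\end{equation}

\item \underline{The identity~\eqref{eq:prob} is false:}\\
We use the comparison of peakedness from~\cite{Bir48} and include the short argument. Let $w:=\gamma_1/\int\gamma_1$. The identity says that a sum of $d$ independent random variables with density $w$ is at most $1$ with probability $1/d!$. This is the probability for $d$ uniform variables on $[0,1]$. We replace the variables by uniform ones, one at a time.

In each step, the sum of the other $d-1$ variables has a log-concave density that is symmetric about $(d-1)/2\ge1$. Its distribution function $D$ is therefore convex on $[0,1]$. By the symmetry of $w$, the step changes the probability by
\[
\int_0^1\big(1-w(s)\big)D(s)\,\d s .
\]
The function $1-w$ is orthogonal to $\PP_1$. It is negative on an interval $(\delta,1-\delta)$ and positive outside the closure of this interval. We subtract from $D$ its linear interpolant at $\delta$ and $1-\delta$ and see that the integral is nonnegative. In the last step, $D(s)=s^{d-1}/(d-1)!$ is strictly convex, and the integral is positive. So the original probability is smaller than $1/d!$.\qedhere
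\end{enumerate}
\end{proof}

\subsection{Even upwind bias}

\begin{proposition}\label{prop:even}
If $l-r=2n$ with an integer $n\ge1$, the method is exponentially unstable.
\end{proposition}

\begin{proof}
Here $c=-n$. Let $G_0(s):=G(s+d/2)$, which is even, and let $\sigma:=\theta-d/2$. The definition of the weights gives
\[
\frac{R_\theta'(1)}{R_\theta(1)}=\frac1W\int_\RR\lceil s-\sigma\rceil\,e^{2\pi\ii cs}G_0(s)\,\d s,
\]
where
\[
W:=\int_\RR e^{2\pi\ii cs}G_0(s)\,\d s=\bigg(\int_{-1/2}^{1/2}e^{2\pi\ii cs}\cos^N(\pi s)\,\d s\bigg)^{d}=2^{-Nd}\binom Nl^d>0 .
\]
We put $J(a):=\int_a^\infty\sin(2\pi cs)G_0(s)\,\d s$. The integrand is odd, so $J$ is even. We write $\lceil s-\sigma\rceil$ as a sum of unit steps and obtain from~\eqref{eq:sum} that
\begin{equation}\label{eq:J}
\Im\sum_\nu y_\nu=\frac dW\sum_{m\in\ZZ}J(\sigma+m).
\end{equation}

Choose $\theta\in[0,1)$ with $\sigma\equiv1/(2n)$ modulo $1$. For every $a=|\sigma+m|$, the integer $2na$ is odd. Hence
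\[
J(a)=\int_0^\infty\sin(2\pi ns)\,G_0(a+s)\,\d s=-\frac1{2\pi n}\int_0^\infty\big(1-\cos(2\pi ns)\big)\,G_0'(a+s)\,\d s .
\]
Since $G_0$ is nonincreasing on $[0,\infty)$, this is nonnegative, and it is positive for $a<d/2$. The value $a=1/(2n)<d/2$ occurs in the sum. So~\eqref{eq:J} is positive, and the claim follows from~\eqref{eq:dict}.
\end{proof}

\subsection{Odd upwind bias}

In the last case we lower the degree in $\lambda$ step by step and keep track of real zeros. Let $\mathcal X$ be the space of real linear combinations of $z^a\lambda^\nu$ with $-l\le a\le r$ and $\nu\ge0$. We define $\mathcal D:\mathcal X\to\mathcal X$ by
\[
(\mathcal D\Psi)(z,\lambda):=\frac{\Psi(-z,\lambda+\pi\ii)-\Psi(-z,\lambda-\pi\ii)}{2\pi\ii}.
\]
This operator lowers a positive degree in $\lambda$ by exactly one.

\begin{proposition}[One step of the cascade]\label{prop:step}
Let $\Psi\in\mathcal X$ with $\mathcal D\Psi\ne0$. If $f(x):=\Psi(e^x,x)$ has $n$ real zeros, counted with multiplicity, then $\tilde f(x):=(\mathcal D\Psi)(e^x,x)$ has at least $n-N-1$ distinct real zeros.
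\end{proposition}

\begin{proof}
Let $\tilde n$ be the number of distinct real zeros of $\tilde f$, which is finite. We apply the argument principle to $f$ on the rectangle $|\Re x|\le X$, $|\Im x|\le\pi$, and let $X\to\infty$. Zeros on the horizontal sides are excluded by small indentations.

On each vertical side, $f$ is asymptotic to a single term $Cx^\nu e^{ax}$ with $-l\le a\le r$. The two vertical sides together thus contribute at most $2\pi N+o(1)$.

On the upper side we have $\Im f(\xi+\pi\ii)=\pi\tilde f(\xi)$. So the argument of $f$ can reach a multiple of $\pi$ only at a zero of $\tilde f$, and the indentations, which lie at such zeros, only decrease it. The upper side therefore contributes at most $\pi(\tilde n+1)$. By symmetry, the same holds for the lower side. Altogether, $n\le N+\tilde n+1$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $l-r$ is odd and at least $3$, the method is exponentially unstable.
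\end{proposition}

\begin{proof}
Let $\varepsilon:=(-1)^{d-1}$ and $\beta(x):=x-\mu(\varepsilon e^x)$. We bound the number of positive zeros of $\beta$ from both sides.
\begin{enumerate}[(i)]
\item \underline{Lower bound:}\\
Apart from the change of sign of $z$, the operator $\mathcal D$ equals $\sin(\pi\partial_\lambda)/\pi$. Since $\Phi$ has degree $d$ in $\lambda$, it follows that
\[
(\mathcal D^{d-1}\Phi)(e^x,x)=(\partial_\lambda^{d-1}\Phi)(\varepsilon e^x,x)=d!\,\kappa\,\beta(x).
\]
By~\eqref{eq:order}, $F$ has a zero of order $d(N+1)$ at the origin. We apply Proposition~\ref{prop:step} $d-1$ times and find that $\beta$ has at least $N+1$ distinct real zeros.

By~\eqref{eq:trace},
\[
\beta'(x)=\binom Nl^{-d}\sum_{a=-l}^r(-1)^a\binom N{l+a}^de^{ax}.
\]
This function has at most $N$ real zeros. As $N$ is odd, $e^{-cx}\beta'(x)$ is an odd function. So $\beta'$ has at most $(N-1)/2$ negative zeros. By Rolle's theorem, $\beta$ has at most $(N+1)/2$ distinct zeros in $(-\infty,0]$. Hence it has at least $(N+1)/2$ positive zeros.

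\item \underline{Upper bound:}\\
Assume that no eigenvalue has negative real part. Then $\Re\mu\ge0$ on the unit circle. For $\delta>0$, the function $\beta-\delta$ thus has a negative real part on the imaginary axis. Its imaginary part equals $\pi$ on the line $\Im x=\pi$.

For large $X$, we follow its argument along the polygon $X$, $X+\pi\ii$, $\pi\ii$, $0$. On the first segment, the increase is $\pi r+o(1)$. On the second segment, the values stay in the upper half-plane. On the third one, they stay in the left half-plane and end on the negative axis. The last two segments together therefore contribute less than $\pi$.

By symmetry and the argument principle, $\beta-\delta$ has at most $r+1$ zeros with $\Re x>0$ and $|\Im x|<\pi$. Letting $\delta\to0$, Hurwitz's theorem shows that $\beta$ has at most $r+1$ positive zeros.
\end{enumerate}
The two bounds give $(l+r+1)/2\le r+1$, that is, $l\le r+1$. This contradicts $l-r\ge3$.
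\end{proof}

\subsection{Consequences for stability and order}

Theorem~\ref{th:stab} and Propositions~\ref{prop:exch}, \ref{prop:down}, \ref{prop:central}, \ref{prop:even}, and~\ref{prop:odd} together give the classification. Table~\ref{tab} compares it with the known cases.

\begin{theorem}[Stability barrier]\label{th:main}
Let $d\ge3$, $0\le k\le d$, and $l,r\ge0$ with $l+r\ge1$. The method $\HT{d}{k}(l,r)$ is stable if $l=r+1$. It is exponentially unstable in all other cases.
\end{theorem}

\begin{table}[htb]
\caption{Complete stencils that are not exponentially unstable.}\label{tab}
\centering
\begin{tabular}{lll}
\toprule
unknowns per cell & values of $l-r$ & reference\\
\midrule
$d=1$ & $0,\ 1,\ 2$ & \cite{Ise82}\\
$d=2$ & $0,\ 1$ & \cite{Zen26}\\
$d\ge3$ & $1$ & Theorem~\ref{th:main}\\
\bottomrule
\end{tabular}
\end{table}

We say that a stable method has order $p$ if the eigenvalue of $A_k(e^{\ii\eta})$ that vanishes at $\eta=0$ equals $\ii\eta+C\eta^{p+1}+O(\eta^{p+2})$ with $C\ne0$.

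\begin{corollary}[Order of the stable methods]
Every method with a balanced stencil has order $M-1$. In particular, for $d\ge3$ the stable methods $\HT{d}{k}(l,r)$ with $r$ downwind cells have order $2d(r+1)-1$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:stab} gives $\partial_\lambda\Phi(1,0)\ne0$. The claim follows from~\eqref{eq:order} and the implicit function theorem.
\end{proof}

\begin{remark}
By Remark~\ref{rem:known}, the upwind $P_NP_M$ schemes that reconstruct from all moments on a centered stencil are stable in semi-discrete form, for every degree and every width. Theorem~\ref{th:stab} also carries over to tensor-product methods for constant-coefficient advection on Cartesian meshes, with a balanced stencil in each direction. Their symbols are Kronecker sums of one-dimensional symbols.
\end{remark}

\begin{remark}
For $d\ge3$ we make no claim about stencils that are neither complete nor balanced. For $d=2$, such stencils are included in the classification of~\cite{Zen26}.
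\end{remark}

\section{Examples}
\label{sec:ex}

We illustrate Theorem~\ref{th:main} for $d=3$. The polynomials below were obtained by evaluating the residues in~\eqref{eq:Phi} exactly. They are not used in the proofs.

\begin{example}
For $(l,r)=(2,1)$, the method has order $11$ and
\begin{multline*}
\kappa^{-1}\Phi(z,\lambda)=\lambda^3-\frac92\lambda^2+27\lambda-\frac{69}2-\frac z9\Big(\lambda^2-13\lambda+\frac{142}3\Big)\\
+\frac3z\big(\lambda^2+5\lambda+14\big)-\frac1{18z^2}\Big(\lambda^2+12\lambda+\frac{121}3\Big).
\end{multline*}
At $z=1$ this equals $\lambda\big(\lambda^2-\frac53\lambda+\frac{385}9\big)$. At $z=-1$ it equals $\lambda^3-\frac{67}9\lambda^2+\frac{89}9\lambda-\frac{1984}{27}$. The Routh--Hurwitz condition for the latter polynomial reads $67\cdot89=5963>5952=3\cdot1984$. It holds, as Theorem~\ref{th:stab} predicts, although by a small margin.
\end{example}

\begin{example}
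For $(l,r)=(1,1)$ and $z=e^{\ii\eta}$, the eigenvalues are $\lambda=\ii\tau$, where
\[
4\tau^3-3\sin(\eta)\,\tau^2-\big(72+33\cos\eta\big)\tau+105\sin\eta=0 .
\]
With $C:=\cos\eta$, the discriminant of this cubic is
\[
27\,(3C+2)\big(19C^3-2682C^2+86157C+53706\big).
\]
It is negative exactly for $-2/3<C<C_*$, where $C_*\approx-0.612$. The instability of Proposition~\ref{prop:central} is thus confined to the band $2.23\lesssim|\eta|\lesssim2.30$. For all other wave numbers the eigenvalues are purely imaginary, so that a computation on a coarse periodic mesh can miss it.
\end{example}

\end{document}
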